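\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{exs}[definition]{Examples}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ie}{{\it i.e.}\ }
\newcommand{\cf}{{\it cf.}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{\rm\theenumi)}

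\begin{document}

\begin{center}
{\Large\bf Movable continua that are not regularly movable\footnote{AMS subject classification: 55P55. Secondary 54C56, 16D40, 20C05, 55P42. Keywords: shape theory, regular movability, homotopy idempotent, idempotent ideal.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We answer in the negative the question whether every movable continuum is regularly movable. We construct a pointed movable continuum of finite dimension and nontrivial shape which dominates no noncontractible CW complex. We also give counterexamples in dimension two, the least possible one. In that dimension, we show that a finite group is the fundamental pro-group of a pointed movable counterexample exactly when it is not solvable.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

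Let $X$ be a continuum, \ie a nonempty compact connected metrizable space. It is the limit of a tower $W_0\leftarrow W_1\leftarrow\cdots$ of finite complexes, and its shape is the homotopy information carried by this tower. Borsuk \cite{Borsuk} singled out the \emph{movable} continua: for every $n$ there is $m\ge n$ such that the bonding map $W_m\to W_n$ lifts, up to homotopy, to all the later terms. Much of classical homotopy theory extends to such spaces (\cf \cite{MS}). One would therefore like to know how they are put together from CW complexes. In this paper we show that the natural guess is wrong.

\subsection{Some examples}

The following continua are movable:
\begin{enumerate}
\item a continuum which has the shape of a CW complex;
\item the Hawaiian earring, and more generally a shrinking wedge of finite connected complexes;
\item a countable product of finite connected complexes.
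\end{enumerate}
The reason is the same each time: $X$ is approximated by CW complexes which are \emph{retracts} of $X$ in the shape category. In (b) these are the finite subwedges, and in (c) the finite subproducts.

\subsection{Regular movability}

A map $d:X\to L$ to a CW complex is a \emph{shape domination} if there is a shape morphism $s:L\to X$ with $ds=\id_L$. We then say that $X$ \emph{dominates} $L$.

\begin{definition}\label{dfn:regular}
A continuum $X$ is \emph{regularly movable} if every map from $X$ to a CW complex factors, up to homotopy, through a shape domination $X\to L$, where $L$ is a CW complex.
\end{definition}

This holds in particular if $X$ is represented by a tower of CW complexes whose bonding maps have right homotopy inverses. Regularly movable continua are movable. Whether the converse is true is a question from the problem list of Dydak and Segal \cite{DS}, and to our knowledge it has remained open.

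It matters here that $L$ is not required to be finite. Edwards and Geoghegan \cite{EG} used Wall's finiteness obstruction to produce continua which have the shape of a CW complex, but not that of a finite one. These disprove the variant of the question in which only finite complexes are allowed. They fall under example (a), so they are regularly movable. On the positive side, Trybulec \cite{Trybulec} proved that a movable continuum of dimension one has the shape of a plane continuum, hence that of a finite wedge of circles or of the Hawaiian earring. The answer is thus affirmative in dimension one.

\subsection{The construction}

We proceed in two steps.
\begin{itemize}
\item We translate the question into the existence of homotopy idempotents on the finite complexes $W_n$. A dominated complex gives such an idempotent, and is recovered from it as a mapping telescope.
\item We build towers whose bonding maps are matrices with entries in an ideal $I$ of a ring of self-maps. The equality $I^2=I$ makes the limit movable. Regular movability would require a nonzero idempotent \emph{matrix} with entries in $I$, which need not exist.
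\end{itemize}

\paragraph{The algebra behind the examples.}
The matrices of the second step are those used by J.~M.~Whitehead \cite{Whitehead} to construct a projective module with a prescribed trace ideal. Akasaki \cite{Akasaki} and Linnell \cite{Linnell} showed that the integral group ring of a nonsolvable finite group has projective modules which are neither free nor finitely generated. Our two-dimensional examples give this fact a geometric form.

For the simply connected example we use a finite complex which is indecomposable at the prime $2$ and splits at the prime $3$. Incompatible local decompositions are a known obstruction to decomposing lattices of infinite rank over orders (\cf \cite{BCK,Rump}). Here the incompatibility is detected by Steenrod operations.

\paragraph{The main results.}
We prove the following:

\begin{thm}\label{thm:A}
There is a pointed movable continuum $X$, the limit of a tower of simply connected finite complexes of dimension $18$, such that:
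\begin{enumerate}
\item $\check H^{10}(X;\Q)\ne0$;
\item every CW complex dominated by $X$ is contractible.
\end{enumerate}
In particular, $X$ is not regularly movable.
\end{thm}

\begin{thm}\label{thm:B}
Let $G$ be a finite group. The following are equivalent:
\begin{enumerate}
\item every pointed movable continuum of dimension at most $2$ whose fundamental pro-group is isomorphic to $G$ is regularly movable;
\item $G$ is solvable.
\end{enumerate}
\end{thm}

Taking $G=A_5$ we obtain a counterexample of dimension two. By Trybulec's theorem, this dimension cannot be lowered. Note also that all our examples are movable in the pointed sense, so the failure has nothing to do with base points.

\paragraph{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:idem} relates shape dominations to homotopy idempotents, in both directions.
\item In section \ref{sec:tower} we attach a movable continuum to an idempotent ideal.
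\item Theorem \ref{thm:A} is proved in section \ref{sec:stable}.
\item Section \ref{sec:two} deals with dimension two and contains the proof of Theorem \ref{thm:B}.
\end{itemize}

\begin{notation}
A \emph{tower} is a sequence of pointed finite connected CW complexes $W_n$ $(n\ge0)$ with pointed maps $b_n:W_{n+1}\to W_n$. For $n\le m$ we write $p_{nm}:W_m\to W_n$ for the composite of the bonding maps, and $p_n:X\to W_n$ for the projection of the limit $X$. The signs $\simeq$ and $\simeq_*$ stand for free and pointed homotopy, and $[A,B]$ is the set of free homotopy classes. Modules are right modules and ideals are two-sided. We let $\pi_1$ act on the right on $\pi_2$.
\end{notation}

\section{Dominations and homotopy idempotents}\label{sec:idem}

\subsection{Recollections from shape theory}

We use the following standard facts (\cf \cite{MS}). Every pointed continuum $X$ is the limit of a tower $(W_n)$. If $\dim X\le r$, we may take $\dim W_n\le r$. Conversely, the limit of a tower of complexes of dimension at most $r$ is a continuum of dimension at most $r$.

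Let $X=\varprojlim W_n$ and let $L$ be a CW complex.
\begin{itemize}
\item The set of shape morphisms $X\to L$ is $[X,L]=\varinjlim\,[W_n,L]$.
\item The set of shape morphisms $L\to X$ is $\varprojlim\,[L,W_n]$.
\item $X$ is \emph{pointed movable} if for every $n$ there is $m>n$ such that, for every $k\ge m$, there is a pointed map $r:W_m\to W_k$ with $p_{nk}r\simeq_*p_{nm}$. This does not depend on the tower. Using free homotopies instead, one obtains the definition of movability.
\end{itemize}

\subsection{From dominations to idempotents}

\begin{lemma}\label{lem:necessary}
Let $X=\varprojlim W_n$ and let $d:X\to L$ be a shape domination. For all large $n$, there are maps $d_n:W_n\to L$ and $s_{n+1}:L\to W_{n+1}$ with $d_nb_ns_{n+1}\simeq\id_L$. The map
$$e=b_ns_{n+1}d_n:W_n\to W_n$$
satisfies $e^2\simeq e$. If $p_0$ factors through $d$ up to homotopy, then moreover $p_{0n}e\simeq p_{0n}$ for all large $n$.
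\end{lemma}
\begin{proof}
Write $d\simeq d_{n_0}p_{n_0}$ and put $d_n=d_{n_0}p_{n_0n}$ for $n\ge n_0$. A right inverse of $d$ is a family of maps $s_n:L\to W_n$ such that $b_ns_{n+1}\simeq s_n$ and $d_ns_n\simeq\id_L$. Hence $d_nb_ns_{n+1}\simeq\id_L$. It follows that $d_ne\simeq d_n$, and so $e^2\simeq e$.

If $p_0\simeq gd$, then $p_{0n}\simeq gd_n$ for large $n$. Therefore $p_{0n}e\simeq gd_ne\simeq gd_n\simeq p_{0n}$.
\end{proof}

\subsection{From idempotents to dominations}

Recall that pointed homotopy idempotents split (\cf \cite{Freyd,EG}). That is, let $W$ be a pointed connected CW complex and let $e:W\to W$ satisfy $e^2\simeq_*e$. Then there are a CW complex $L$ and maps $q:W\to L$, $i:L\to W$ with $qi\simeq\id_L$ and $iq\simeq e$. One may take for $L$ the mapping telescope of $e$.

\begin{definition}
Let $(W_k)$ be a tower and let $n\le m$. A \emph{lifting of $p_{nm}$} is a family of pointed maps $s_k:W_m\to W_k$ $(k\ge0)$ such that $b_ks_{k+1}\simeq_*s_k$ for all $k$ and $s_n\simeq_*p_{nm}$. It is \emph{idempotent} if $s_m^2\simeq_*s_m$.
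\end{definition}

Part (a) of the next lemma is due to Spie\.z \cite{Spiez}. We include its short proof.

\begin{lemma}\label{lem:sufficient}
Let $X=\varprojlim W_k$.
\begin{enumerate}
\item If $X$ is pointed movable, then for every $n$ there is $m\ge n$ such that $p_{nm}$ has a lifting.
\item If for every $n$ there is $m\ge n$ such that $p_{nm}$ has an idempotent lifting, then $X$ is regularly movable.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Choose $n=n_0<n_1<\cdots$ and maps $r_i:W_{n_{i+1}}\to W_{n_{i+2}}$ with $p_{n_in_{i+2}}r_i\simeq_*p_{n_in_{i+1}}$. Put $m=n_1$ and $s_{n_i}=p_{n_in_{i+1}}r_{i-1}\cdots r_0$. Then $s_n=p_{nm}$ and $p_{n_in_{i+1}}s_{n_{i+1}}\simeq_*s_{n_i}$. The remaining $s_k$ are obtained by composing with bonding maps.

\item Every map from $X$ to a CW complex factors through some $p_n$ up to homotopy, so it is enough to treat $p_n$. Let $s:W_m\to X$ be the shape morphism given by an idempotent lifting of $p_{nm}$. Split $s_m$ as $iq$ through a complex $L$, and put $d=qp_m$. In the shape category we have
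$$d\circ(si)=qs_mi=qiqi=\id_L,$$
so $d$ is a shape domination. Since $p_{nm}s_m\simeq s_n\simeq p_{nm}$, we also have $p_n\simeq p_{nm}s_mp_m\simeq(p_{nm}i)d$.\qedhere
\end{enumerate}
\end{proof}

Here is a first consequence. It shows that a simply connected counterexample cannot be built from rationally trivial complexes.

\begin{cor}
Let $X$ be the limit of a tower of simply connected complexes with finite reduced homology groups. If $X$ is movable, it is regularly movable.
\end{cor}
\begin{proof}
Free and pointed homotopy classes agree, since the complexes are simply connected. Let $(s_k)$ be a lifting of $p_{nm}$. By Serre's theorem the homotopy groups of $W_m$ are finite, so the monoid $[W_m,W_m]$ is finite. Some power $s_m^j$, $j\ge1$, is therefore a homotopy idempotent. Then $(s_ks_m^{j-1})_k$ is an idempotent lifting of $p_{nm}$.
\end{proof}

\section{The continuum of an idempotent ideal}\label{sec:tower}

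\subsection{Realizations of a ring}

\begin{definition}
Let $\Lambda$ be a unital ring. A \emph{realization} of $\Lambda$ consists of
\begin{enumerate}
\item a pointed finite connected CW complex $W(m)$ for every $m\ge1$;
\item a pointed map $W(a):W(m')\to W(m)$ for every $\Lambda$-linear map $a:\Lambda^{m'}\to\Lambda^m$,
\end{enumerate}
such that $W(\id)\simeq_*\id$ and $W(aa')\simeq_*W(a)W(a')$.
\end{definition}

\begin{exs}\label{exs:real}
\begin{enumerate}
\item Let $W$ be an $\ell$-connected pointed finite complex of dimension at most $2\ell$, with $\ell\ge1$. Let $W(m)$ be the wedge of $m$ copies of $W$. By the Freudenthal suspension theorem, $[W(m'),W(m)]$ is the group of stable homotopy classes. Thus $\Lambda=[W,W]$ is a ring, and $[W(m'),W(m)]$ identifies with the set of $m\times m'$ matrices over $\Lambda$, compatibly with composition. We obtain a realization of $\Lambda$ in which \emph{every} map $W(m')\to W(m)$ is homotopic to $W(a)$ for a unique matrix $a$.

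\item Let $G$ be a finite group and $\Lambda=\Z G$. Let $K$ be a pointed finite connected $2$-complex with fundamental group $G$, and let $W(m)$ be the wedge of $K$ with $m$ copies of $S^2$. The Hurewicz theorem, applied to the universal cover, gives
$$\pi_2(W(m))=\pi_2(K)\oplus\Lambda^m .$$
Define $W(a)$ to be the identity on $K$, and to represent on the $j$-th sphere the $j$-th column of $a$. It induces the identity of $G$ on $\pi_1$, and $\id\oplus a$ on $\pi_2$. The pointed homotopy class of a map on a wedge is determined by its restrictions to the summands, so this is a realization of $\Z G$.
\end{enumerate}
\end{exs}

\subsection{The tower}

Fix a realization of $\Lambda$. Let $I\subset\Lambda$ be an ideal such that $I^2=I$, and assume that it is finitely generated as a right ideal, say $I=c_1\Lambda+\cdots+c_t\Lambda$. Denote by $c:\Lambda^t\to\Lambda$ the row $(c_1,\ldots,c_t)$. Following \cite{Whitehead}, let
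$$a_n=c\oplus\cdots\oplus c:\Lambda^{t^{n+1}}\to\Lambda^{t^n}$$
be the direct sum of $t^n$ copies of $c$. Put
$$W_n=W(t^n),\qquad b_n=W(a_n),\qquad X_I=\varprojlim W_n .$$

\begin{prop}\label{prop:tower}
\begin{enumerate}
\item The entries of $a_n$ belong to $I$. For $n\ge1$, the image of $a_0a_1\cdots a_{n-1}:\Lambda^{t^n}\to\Lambda$ is $I$.
\item The continuum $X_I$ is pointed movable.
\end{enumerate}
\end{prop}
\begin{proof}
\begin{enumerate}
\item The first assertion is clear. The image in question is $\sum c_{i_1}\cdots c_{i_n}\Lambda$. Since $\sum_ic_iI=I^2=I$, it is equal to $I$ by induction on $n$.

\item By (a), the maps $a_0$ and $a_0a_1$ have the same image. As $\Lambda^t$ is free, there is $r_0:\Lambda^t\to\Lambda^{t^2}$ with $a_0a_1r_0=a_0$. Let $r_n$ be the direct sum of $t^n$ copies of $r_0$. Then $a_na_{n+1}r_n=a_n$. By induction on $k\ge n+2$ we find
$$(a_n\cdots a_{k-1})(r_{k-2}\cdots r_n)=a_n .$$
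Hence $p_{nk}\circ W(r_{k-2}\cdots r_n)\simeq_*b_n$, and the definition of pointed movability is satisfied with $m=n+1$.\qedhere
\end{enumerate}
\end{proof}

\section{A continuum which dominates no nontrivial complex}\label{sec:stable}

In this section we work with the double suspension
$$W=\Sigma^2(\HP^2\wedge\HP^2),$$
where $\HP^2$ is the quaternionic projective plane. Apart from the base point, $W$ has one cell of dimension $10$, two of dimension $14$ and one of dimension $18$. It is $9$-connected, so example \ref{exs:real}.a) provides a realization of the ring $\Lambda=[W,W]$.

\subsection{The ideal}

Let $x\in H^4(\HP^2;\Z)$ be a generator and put $y=x^2$. The reduced cohomology of $W$ is free abelian, with basis
$$x\otimes x\in H^{10},\qquad x\otimes y,\ y\otimes x\in H^{14},\qquad y\otimes y\in H^{18}.$$
Stable maps between finite complexes form a finitely generated abelian group, which rationally is the group of graded homomorphisms between the reduced rational homologies (Serre). So $\Lambda$ is finitely generated as an abelian group, and
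$$\Lambda\otimes\Q\cong\Q\times M_2(\Q)\times\Q .$$

Let $\tau\in\Lambda$ be the class of the map exchanging the two factors $\HP^2$. Since $x$ and $y$ have even degree, $\tau$ fixes $x\otimes x$ and $y\otimes y$, and exchanges $x\otimes y$ with $y\otimes x$. Put $u=1+\tau$. As $\tau^2=1$, we have $u^2=2u$. Let $J$ be the ideal generated by $u$, and set
$$I=\{\lambda\in\Lambda;\ 2^j\lambda\in J\ \hbox{for some}\ j\ge0\}.$$
This is an ideal of $\Lambda$. It is finitely generated as an abelian group, hence as a right ideal.

\begin{lemma}\label{lem:ideal}
The ideal $I$ contains an odd integer $N$, and $I^2=I$.
\end{lemma}
\begin{proof}
The element $u$ has a nonzero component in each of the three simple factors of $\Lambda\otimes\Q$. Therefore $J\otimes\Q=\Lambda\otimes\Q$, and $J$ contains a positive integer. The odd part $N$ of this integer belongs to $I$.

From $2u=u^2$ we get $2J\subset J^2$. Let $\lambda\in I$ and choose $j$ with $2^j\lambda\in J$. Then $2^{j+1}\lambda\in J^2\subset I^2$. Also $N\lambda\in I^2$. Since $N$ and $2^{j+1}$ are coprime, $\lambda\in I^2$.
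\end{proof}

\subsection{Calculation with Steenrod operations}

In $\HP^2$ we have $Sq^4x=y$ modulo $2$. For reasons of degree, all other Steenrod squares of positive degree vanish on $x$ and $y$. Modulo $3$ we have $P^1x=\pm y$. Indeed, under the map $\mathbb CP^\infty\to\HP^\infty$, which is injective in cohomology, the generator of degree $4$ pulls back to $\pm z^2$ with $z$ of degree $2$, and $P^1(z^2)=2z^4$.

\begin{prop}\label{prop:noidem}
Let $e$ be an idempotent $m\times m$ matrix with entries in $I$. Then $W(e)$ induces the zero map on the reduced integral homology of $W(m)$.
\end{prop}
\begin{proof}
Write $e^*$ for the map induced by $W(e)$ in cohomology. For $i=10,14,18$, let $\beta_i$ be the rank of $e^*$ on the free abelian group $H^i(W(m);\Z)$. As $e^*$ is idempotent, $\beta_i$ is also its rank on $H^i(W(m);\F_p)$, for every prime $p$. We compare the primes $2$ and $3$.

\emph{Coefficients in $\F_2$.} The Cartan formula gives, in the cohomology of $W$,
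\begin{gather*}
Sq^4(x\otimes x)=x\otimes y+y\otimes x,\qquad Sq^8(x\otimes x)=y\otimes y,\\
Sq^4(x\otimes y)=Sq^4(y\otimes x)=y\otimes y .
\end{gather*}
So for $W$, and hence for $W(m)$, the map $Sq^8:H^{10}\to H^{18}$ is bijective and the sequence
$$0\to H^{10}\xrightarrow{Sq^4}H^{14}\xrightarrow{Sq^4}H^{18}\to0$$
is exact. Both properties pass to the image of $e^*$, which is a direct summand as a module over the Steenrod algebra. We find
\begin{equation}\label{eq:two}
\beta_{10}=\beta_{18},\qquad\beta_{14}=\beta_{10}+\beta_{18}.
\end{equation}

\emph{Coefficients in $\F_3$.} Here $P^1(x\otimes x)=\pm(x\otimes y+y\otimes x)$. Thus the quotient
$$A=H^{14}(W;\F_3)/P^1H^{10}(W;\F_3)$$
is one-dimensional, and $\tau$ acts on it by $-1$. The action on $A$ defines a ring homomorphism $\Lambda\to\F_3$. It vanishes on $u$, hence on $J$, hence on $I$ because $2$ is invertible in $\F_3$. Consequently $e^*$ is zero on
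$$H^{14}(W(m);\F_3)/P^1H^{10}(W(m);\F_3)=A^m .$$
Any $v$ of degree $14$ in the image of $e^*$ can therefore be written $v=P^1w$, and then $v=e^*v=P^1(e^*w)$. This shows that
\begin{equation}\label{eq:three}
\beta_{14}\le\beta_{10}.
\end{equation}

By \eqref{eq:two} and \eqref{eq:three} we have $2\beta_{10}\le\beta_{10}$, so the three ranks vanish. The reduced homology of $W(m)$ is free and dual to its reduced cohomology, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $X=X_I$. By lemma \ref{lem:ideal} and proposition \ref{prop:tower}, it is a pointed movable continuum, and the limit of a tower of simply connected finite complexes of dimension $18$.

\begin{enumerate}
\item Let $n\ge1$. Since $N\in I$, proposition \ref{prop:tower}.a) gives a map $W\to W_n$ whose composite with $p_{0n}$ is $N\cdot\id_W$ up to homotopy. So $p_{0n}^*$ is injective on $H^{10}(W;\Q)=\Q$. By continuity of \v Cech cohomology, $p_0^*:H^{10}(W;\Q)\to\check H^{10}(X;\Q)$ is injective.

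\item Suppose that $X$ dominates $L$, and apply lemma \ref{lem:necessary}. The homotopy idempotent $e=b_n(s_{n+1}d_n)$ is given by an idempotent matrix over $\Lambda$. This matrix has $a_n$ as a left factor, so its entries are in $I$. By proposition \ref{prop:noidem}, $e$ is zero on reduced homology. Since $\id_L\simeq d_n\circ e\circ b_ns_{n+1}$, the complex $L$ is acyclic. It is also simply connected, being a homotopy retract of $W_n$. Hence it is contractible.
\end{enumerate}

Finally, $p_0$ is not null-homotopic by (a). By (b), it factors through no shape domination. \hfill$\square$

\begin{remarks}
\begin{enumerate}
\item The proof applies unchanged to any suspension of $W$. So every suspension of $X$ has nontrivial shape and dominates only contractible CW complexes.
\item Every regularly movable continuum $Y$ which is shape dominated by $X$ has trivial shape. Indeed, a complex dominated by $Y$ is dominated by $X$, so all maps from $Y$ to CW complexes are null-homotopic.
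\end{enumerate}
\end{remarks}

\section{Two-dimensional continua with finite fundamental group}\label{sec:two}

Throughout this section $G$ is a finite group and $\Lambda=\Z G$. We will need two theorems of Swan.

\begin{thm}[Swan]\label{thm:Swan}
Let $P$ be a projective $\Z G$-module.
\begin{enumerate}
\item {\rm\cite{Swan1}} If $P$ is finitely generated, then $P\otimes\Q$ is a free $\Q G$-module.
\item {\rm\cite{Swan2}} If $G$ is solvable and $P$ is not finitely generated, then $P$ is free.
\end{enumerate}
\end{thm}

\subsection{Nonsolvable groups}

Assume that $G$ is not solvable. The last term $H$ of its derived series is a nontrivial perfect normal subgroup. Let $I$ be the kernel of $\Z G\to\Z[G/H]$.

\begin{lemma}\label{lem:groupideal}
We have $I^2=I\ne0$. Every idempotent matrix with entries in $I$ is zero.
\end{lemma}
\begin{proof}
The ideal $I$ is generated by the augmentation ideal $I_H$ of $\Z H$, which is nonzero. Since $I_H/I_H^2\cong H/[H,H]=0$, we get $I^2=I$.

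Let $\varepsilon$ be an idempotent matrix with entries in $I$, and let $P$ be its image. The augmentation $\Z G\to\Z$ sends $\varepsilon$ to $0$, so $P\otimes_{\Z G}\Q=0$. By theorem \ref{thm:Swan}.a), $P\otimes\Q$ is free of rank $0$ over $\Q G$. As $P$ is torsion free, $P=0$.
\end{proof}

Form the continuum $X_I$ using the realization of example \ref{exs:real}.b). It has dimension at most $2$, and it is pointed movable by proposition \ref{prop:tower}. The bonding maps induce the identity of $G$, so its fundamental pro-group is $G$. The implication (a)$\Rightarrow$(b) of Theorem \ref{thm:B} thus follows from:

\begin{prop}
The continuum $X_I$ is not regularly movable.
\end{prop}
\begin{proof}
Suppose that $p_0$ factors through a shape domination. Lemma \ref{lem:necessary} gives $n\ge1$ and a map $h:W_n\to W_{n+1}$ such that $e=b_nh$ satisfies $e^2\simeq e$ and $p_{0n}e\simeq p_{0n}$.

We first deal with base points. We may assume that $h$ is pointed. A homotopy from $p_{0,n+1}h$ to $p_{0n}$ moves the base point along a loop in $W_0$. Since $p_{0,n+1}$ is bijective on $\pi_1$, we can cancel this loop by a free homotopy of $h$. So we may assume that $p_{0n}e\simeq_*p_{0n}$. Then $e$ induces the identity of $G$, and the map $e_*$ induced on $\pi_2(W_n)$ is $\Lambda$-linear.

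As $e^2$ and $e$ both induce the identity of $G$, a free homotopy between them moves the base point along a loop which is central in $G$. Hence $e_*^2(v)=e_*(v)z$ for some central $z\in G$ and all $v$. Putting $j=|G|$, we find $e_*^{j+1}=e_*$. In particular $e_*^j$ is idempotent.

Put $m=t^n$ and $C=a_0\cdots a_{n-1}$. On $\pi_2(W_n)=\pi_2(K)\oplus\Lambda^m$ we have
\begin{equation}\label{eq:fix}
(\id\oplus C)\circ e_*^j=\id\oplus C .
\end{equation}
The first component of \eqref{eq:fix} shows that $e_*^j$ maps $\Lambda^m$ into itself. Let $\varepsilon$ be its restriction to $\Lambda^m$, which is an idempotent matrix. The image of $e_*$ is contained in that of $(b_n)_*=\id\oplus a_n$, so the entries of $\varepsilon$ are in $I$. By lemma \ref{lem:groupideal}, $\varepsilon=0$.

The second component of \eqref{eq:fix} now gives $C=C\varepsilon=0$. This is impossible, because the image of $C$ is $I$.
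\end{proof}

\subsection{Maps between two-dimensional complexes}

For the converse we need to produce homotopy idempotents from algebra. Let us call \emph{$G$-marked complex} a pointed finite connected CW complex $Z$ of dimension at most $2$, together with an identification $\pi_1(Z)=G$. A \emph{marked map} is a pointed map inducing the identity of $G$.

\begin{lemma}\label{lem:marked}
Let $X$ be a pointed continuum of dimension at most $2$ whose fundamental pro-group is isomorphic to $G$. Then $X$ is the limit of a tower of $G$-marked complexes and marked maps.
\end{lemma}
\begin{proof}
Write $X=\varprojlim W_n$ with $\dim W_n\le2$. After passing to a subsequence, the isomorphism of pro-groups is given by homomorphisms $j_n:G\to\pi_1(W_n)$ and $q_n:\pi_1(W_n)\to G$ such that $q_nj_n=\id$ and $(b_n)_*=j_nq_{n+1}$.

The kernel of $q_n$ has finite index, so it is finitely generated. Kill it by attaching finitely many $2$-cells to $W_n$. This gives a $G$-marked complex $Z_n\supset W_n$. Since $(b_n)_*$ vanishes on $\ker q_{n+1}$, the map $b_n$ extends to a map $Z_{n+1}\to W_n\subset Z_n$, and this extension is marked. The towers $(W_n)$ and $(Z_n)$ are interleaved, so they have the same limit.
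\end{proof}

Let $Z$ be a $G$-marked complex and put $\pi=\pi_2(Z)$. The cellular chains of the universal cover form an exact sequence
\begin{equation}\label{eq:chains}
0\to\pi\to C_2\to C_1\to C_0\to\Z\to0,
\end{equation}
in which the $C_i$ are finitely generated free $\Lambda$-modules. Thus $\pi$ is finitely generated and free over $\Z$. Dimension shifting gives isomorphisms $\widehat H^i(G;\Z)\cong\widehat H^{i+3}(G;\pi)$ in Tate cohomology. Let $\kappa\in H^3(G;\pi)$ be the image of $1\in\widehat H^0(G;\Z)$.

A marked map, made cellular, induces a morphism of sequences \eqref{eq:chains} which is the identity on $\Z$. It therefore preserves $\kappa$ and induces an isomorphism on $H^3(G;\pi)$.

The next lemma is classical; the existence part goes back to Mac Lane and J.~H.~C.~Whitehead \cite{MW}.

\begin{lemma}\label{lem:classify}
Let $Z,Z'$ be $G$-marked complexes, with invariants $(\pi,\kappa)$ and $(\pi',\kappa')$. Every $\Lambda$-linear map $\varphi:\pi\to\pi'$ with $\varphi_*\kappa=\kappa'$ is induced by a marked map $Z\to Z'$, which is unique up to pointed homotopy.
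\end{lemma}
\begin{proof}
Since $\dim Z\le2$, a marked map $f_0:Z\to Z'$ exists. By obstruction theory, the group
$$H^2(Z;\pi')=\coker\big(\Hom_\Lambda(C_1,\pi')\to\Hom_\Lambda(C_2,\pi')\big)$$
acts transitively on the pointed homotopy classes of marked maps. The class of a cochain $\xi:C_2\to\pi'$ adds $\xi|_\pi$ to the map induced on $\pi_2$.

Extending $C_*$ to a free resolution of $\Z$, we obtain an exact sequence
$$0\to H^2(G;\pi')\to H^2(Z;\pi')\to\Hom_\Lambda(\pi,\pi')\to H^3(G;\pi'),$$
whose last arrow is $\psi\mapsto\psi_*\kappa$, up to sign. This arrow kills $\varphi-(f_0)_*$, which proves existence. Uniqueness follows from $H^2(G;\pi')\cong\widehat H^{-1}(G;\Z)=0$.
\end{proof}

\subsection{Solvable groups}

Assume now that $G$ is solvable. Let $X$ be a pointed movable continuum of dimension at most $2$ with fundamental pro-group $G$. Write $X=\varprojlim Z_n$ as in lemma \ref{lem:marked}. Consider the dual $\Lambda$-modules and their direct limit:
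$$M_n=\Hom_\Z(\pi_2(Z_n),\Z),\qquad M=\varinjlim M_n .$$
For $n\le m$, denote by $u_{mn}:M_n\to M_m$ the dual of $(p_{nm})_*$, and by $u_n:M_n\to M$ the canonical map.

\begin{lemma}\label{lem:module}
\begin{enumerate}
\item $M$ is free as an abelian group.
\item $M$ is a direct sum of finitely generated $\Lambda$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The group $M$ is countable and torsion free. By Pontryagin's criterion, it is enough to show that every subgroup $S$ of finite rank is finitely generated. Choose $n$ such that every element of $S$ has a nonzero multiple in $u_n(M_n)$. By lemma \ref{lem:sufficient}.a), some $p_{nm}$ has a lifting. Dualizing it, we get $\psi:M\to M_m$ with $\psi u_n=u_{mn}$. So $u_m\psi$ is the identity on $u_n(M_n)$. As $M$ is torsion free, it is also the identity on $S$. Hence $S\subset u_m(M_m)$ is finitely generated.

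\item The sequence \eqref{eq:chains} for $Z_n$ splits over $\Z$, so its dual
$$0\to\Z\to C_0^*\to C_1^*\to C_2^*\to M_n\to0$$
is exact. The $C_i^*$ are free $\Lambda$-modules. By dimension shifting, $u_{n0}$ induces an isomorphism on the Tate cohomology of every subgroup of $G$. Tate cohomology of a finite group commutes with direct limits, so the same is true of $u_0:M_0\to M$.

Let $F=M_0\otimes_\Z\Lambda$, with $G$ acting on the second factor. It is a finitely generated free module. The map $\eta:M_0\to F$ given by $\eta(v)=\sum_{g\in G}vg^{-1}\otimes g$ is $\Lambda$-linear and has a $\Z$-linear retraction. Define $P$ by the exact sequence
$$0\to M_0\xrightarrow{(u_0,\eta)}M\oplus F\to P\to0 .$$
By the previous paragraph, $P$ is cohomologically trivial. As an abelian group it is isomorphic to $M\oplus F/\eta(M_0)$, which is free by (a). A cohomologically trivial $\Z G$-module which is free over $\Z$ is projective (Nakayama--Rim, \cf \cite[Ch.~VI, \S8]{Brown}). Hence $P$ is projective and $M\oplus F\cong M_0\oplus P$.

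If $P$ is finitely generated, so is $M$, and we are done. Otherwise $P$ is free by theorem \ref{thm:Swan}.b). We can then write $P=P'\oplus P''$, with both summands free and $P'$ finitely generated, in such a way that $F\subset M_0\oplus P'$. It follows that
$$M\cong\big((M_0\oplus P')/F\big)\oplus P'',$$
which has the required form.\qedhere
\end{enumerate}
\end{proof}

The following proposition gives the implication (b)$\Rightarrow$(a), and completes the proof of Theorem \ref{thm:B}.

\begin{prop}
The continuum $X$ is regularly movable.
\end{prop}
\begin{proof}
Fix $n$. By lemma \ref{lem:module}.b), $u_n(M_n)$ is contained in a finitely generated direct summand $Q$ of $M$. Let $\rho:M\to Q$ be a $\Lambda$-linear retraction. Since $\Lambda$ is noetherian, $Q$ is finitely presented. Its inclusion in $M$ can therefore be written $u_m\iota$, with $m\ge n$ and $\iota:Q\to M_m$. The maps $\iota\rho u_n$ and $u_{mn}$ agree after composition with $u_m$. As $M_n$ is finitely generated, we may increase $m$ so that $\iota\rho u_n=u_{mn}$.

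For $k\ge0$, let $\sigma_k:\pi_2(Z_m)\to\pi_2(Z_k)$ be the dual of $\iota\rho u_k:M_k\to M_m$. Using $\rho u_m\iota=\id_Q$ for the last equality, we have
\begin{equation}\label{eq:sigma}
(p_{k,k+1})_*\sigma_{k+1}=\sigma_k,\qquad\sigma_n=(p_{nm})_*,\qquad\sigma_m^2=\sigma_m .
\end{equation}
The map $\sigma_n$ preserves the class $\kappa$. The bonding maps preserve $\kappa$ as well, and they are bijective on $H^3(G;\pi_2)$. So the first equality shows that every $\sigma_k$ preserves $\kappa$.

By lemma \ref{lem:classify}, $\sigma_k$ is induced by a marked map $s_k:Z_m\to Z_k$. By the uniqueness in that lemma, the equalities \eqref{eq:sigma} hold for the maps $s_k$ up to pointed homotopy. In other words, $(s_k)$ is an idempotent lifting of $p_{nm}$. We conclude by lemma \ref{lem:sufficient}.b).
\end{proof}

\end{document}
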